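\documentclass[10pt]{amsart}
\usepackage[a4paper, total={6in,8in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abar}{\overline{a}}
\newcommand{\bbar}{\overline{b}}
\newcommand{\cbar}{\overline{c}}
\newcommand{\fbar}{\overline{f}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\intxv}{\int_{xv}}
\newcommand{\inttxv}{\int_{txv}}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\tn}{\widetilde{\nabla}}
\newcommand{\proofpart}[2]{\par\medskip\noindent\emph{Step #1: #2}\par\nobreak\smallskip}
\DeclareMathOperator{\Div}{div}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title[Optimal rate in the semi-classical limit]{Optimal rate and weak-strong uniqueness in the semi-classical limit for the Landau-Fermi-Dirac equation}
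\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sampaio proved that, as the quantum parameter $\eps$ vanishes, solutions of the inhomogeneous Landau-Fermi-Dirac equation produced by certain approximation schemes converge along a subsequence to a renormalized solution of the Landau equation with a defect measure. We extend this theorem to an intrinsic class of renormalized solutions, with no reference to a scheme, and we make it quantitative. As long as the Landau equation has a classical solution, every renormalized solution with the same datum stays within $O(\eps)$ of it, and this rate is optimal.

For $\eps=0$ the estimate gives weak-strong uniqueness for Villani's solutions. Hence, during the classical lifespan, no subsequence is needed and the defect measure is zero. For the Coulomb potential and smooth solutions comparable to a Maxwellian, the rate holds for all weak solutions, renormalized or not.
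\end{abstract}

\maketitle

\section{Introduction}

The equation introduced by Landau in 1936 \cite{landau} describes a plasma whose particles are deflected by many small-angle collisions. For a density $f=f(t,x,v)\geq0$, with $x,v\in\R^N$, it reads
\begin{equation}\label{eq:landau}
\partial_tf+v\cdot\nabla_xf=\Div_v\int a(v-v_*)\big(f_*\nabla_vf-f\nabla_{v_*}f_*\big)\,dv_*,
\end{equation}
where $f_*=f(t,x,v_*)$ and
\[
a(z)=\Gamma(|z|)\Pi(z),\qquad \Pi(z)=I-\frac{z\otimes z}{|z|^2}.
\]
The usual cross sections are the powers $\Gamma(|z|)=|z|^{\gamma+2}$. The case of physical interest is the Coulomb potential, $N=3$ and $\gamma=-3$.

For fermions, the exclusion principle imposes $0\leq f\leq\eps^{-1}$, where $\eps$ is proportional to the cube of the Planck constant. Writing $F_\eps(s)=s(1-\eps s)$, one obtains the Landau-Fermi-Dirac (LFD) equation
\begin{equation}\label{eq:lfd}
\partial_tf+v\cdot\nabla_xf=Q_\eps(f)\equiv\Div_v\int a(v-v_*)\big(F_\eps(f_*)\nabla_vf-F_\eps(f)\nabla_{v_*}f_*\big)\,dv_*.
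\end{equation}
It reduces to \eqref{eq:landau} for $\eps=0$. The semi-classical limit is the problem of passing to the limit $\eps\to0$ in its solutions.

For large data, the only known global solutions of \eqref{eq:landau} are those of Villani \cite{villani}, built on a compactness theorem of Lions \cite{lions}. They satisfy a renormalized equation up to a nonnegative defect measure. Global weak solutions of \eqref{eq:lfd} were constructed by Sampaio \cite{sampaio24}. Golding and Henderson \cite{GH-lfd} have since obtained global smooth solutions on the torus, with bounds that degenerate as $\eps\to0$.

Semi-classical limits were proved by Dolbeault \cite{dolbeault} for the Boltzmann-Fermi-Dirac equation, and by He, Lu and Pulvirenti \cite{HLP} for a homogeneous weak-coupling model. Fermionic BGK and Fokker-Planck models are treated in \cite{CHS} and \cite{hyun}, the latter with a rate. For \eqref{eq:lfd}, the only result we know is that of Sampaio \cite{sampaio25}, which is our starting point. It concerns weak solutions obtained from schemes with an ellipticity property, and shows that a subsequence converges to one of Villani's solutions. It gives no rate, and it leaves open whether the limit is the classical solution when there is one.

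The available uniqueness theorems do not answer this last question. Those of Henderson, Snelson and Tarfulea \cite{HST}, Henderson and Wang \cite{HW} and Wang \cite{wang} require both solutions to be bounded and continuous. Tabary's relative entropy argument \cite{tabary} allows one of them to be weak, but is spatially homogeneous. Luo and Nie \cite{LN} have announced the removal of the defect measure for the non-cutoff Boltzmann equation with hard potentials; we know of no such result for \eqref{eq:landau}.

In this article we remove the hypotheses on the schemes from the theorem of \cite{sampaio25}. We then compare an arbitrary renormalized solution of \eqref{eq:lfd} with a classical solution of \eqref{eq:landau}, uniformly in $\eps\in[0,1]$.

\section{Preliminaries and main results}

We write $\TT=\partial_t+v\cdot\nabla_x$. The symbols $\nabla$, $\Div$ and $*$ refer to the velocity variable, and $\intxv$, $\inttxv$ denote integrals over phase space and over time and phase space. We allow $\eps\in[0,1]$, with $1/0=\infty$, and abbreviate $F=F_\eps$.

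Throughout, $N\geq2$, $\Gamma>0$ almost everywhere and, as in \cite{sampaio25},
\begin{equation}\label{eq:kernel}
a,\ b\equiv\Div a\in L^1+L^\infty,\qquad c\equiv\Div b\in\mathcal M+L^\infty,
\end{equation}
where $\mathcal M$ denotes the finite signed measures. This covers the powers $-N\leq\gamma\leq-2$. The even measure $\kk=|a|+|b|+|c|$ satisfies
\begin{equation}\label{eq:young}
\|\kk*w\|_{L^1(B_R)}\leq C_R\|w\|_{L^1(\R^N)}.
\end{equation}
The coefficients associated with a density $f$ are
\[
\abar=a*F(f),\qquad\bbar=b*f,\qquad\cbar=c*f=\Div\bbar,
\]
so that $Q_\eps(f)=\Div(\abar\nabla f-\bbar F(f))$.

The entropy is $H_\eps(f)=\intxv s_\eps(f)$, where $s_0(y)=y\log y$ and
\[
s_\eps(y)=y\log y+\eps^{-1}(1-\eps y)\log(1-\eps y)+y.
\]
It differs from the usual Fermi-Dirac entropy by a multiple of the mass. We have $s_\eps''=1/F$ and $s_0(y)\leq s_\eps(y)\leq s_0(y)+\eps y^2$. With $\theta=\int_0^fF(y)^{-1/2}dy$, the entropy dissipation is half the squared $L^2$ norm of
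\[
D_\eps[f]=\sqrt{a(v-v_*)}\Big(\sqrt{F(f_*)}\,\nabla\theta-\sqrt{F(f)}\,\nabla_{v_*}\theta_*\Big).
\]
Here, as in \cite{sampaio25}, $\sqrt a\,\nabla\theta$ stands for the distribution $\Div(\sqrt a\,\theta)-\theta\Div\sqrt a$.

\begin{definition}\label{def:adm}
Let $0\leq f_0\leq\eps^{-1}$ with $f_0(1+|x|^2+|v|^2+|\log f_0|)\in L^1$. A density $f\in C([0,\infty);\mathcal D'(\R^{2N}))$ with $f(0)=f_0$ is \emph{admissible} if, for every $t$, we have $0\leq f(t)\leq\eps^{-1}$, the mass and momentum of $f(t)$ equal those of $f_0$, and
\begin{gather*}
\intxv f(t)|v|^2\leq\intxv f_0|v|^2,\qquad\intxv f(t)|x-tv|^2\leq\intxv f_0|x|^2,\\
H_\eps(f(t))+\tfrac12\|D_\eps[f]\|^2_{L^2((0,t)\times\R^{3N})}\leq H_\eps(f_0).
\end{gather*}
\end{definition}

The next two notions are those of \cite{sampaio25}.

\begin{definition}\label{def:weak}
Let $\eps>0$. An admissible $f$ is a \emph{weak solution} if
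\[
\TT f=\Div\Div(\abar f)-\Div\big(f\Div\abar+\bbar F(f)\big)\quad\text{in }\mathcal D'((0,\infty)\times\R^{2N}).
\]
It is \emph{suitable} if it is the $L^1_{loc}$ limit of solutions $0\leq f_j\leq\eps^{-1}$, with $\nabla f_j\in L^2_{loc}$, of
\[
\TT f_j=\Div(\abar^j\nabla f_j-\bbar^jF(f_j)).
\]
Here $\abar^j$ is symmetric and nonnegative, and $\abar^j,\Div\abar^j,\bbar^j,\Div\bbar^j$ are locally bounded and converge in $L^1_{loc}$ to $\abar,\Div\abar,\bbar,\cbar$.
\end{definition}

For $\delta>0$, let
\[
\beta_\delta(y)=\frac y{1+\delta y},\qquad\gamma_\delta(y)=-\frac{2\sqrt2}{\sqrt{\delta(1+\delta y)}},\qquad P_\delta(y)=\int_0^y\beta_\delta'F',
\]
so that $(\gamma_\delta')^2=-\beta_\delta''$. On $[0,\eps^{-1}]$, the functions $\beta_\delta$, $|P_\delta|$ and $\beta_\delta'F$ are at most $\delta^{-1}$. Set
\[
\mathcal Q_\delta[f]=\Div\Div(\abar\beta_\delta(f))-\Div\big(\beta_\delta(f)\Div\abar+\bbar P_\delta(f)\big)+\cbar\big(P_\delta(f)-\beta_\delta'(f)F(f)\big),
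\]
and let $\mathcal O_f$ be the set of $(t,x)$ such that $F(f(t,x,\cdot))\not\equiv0$. Outside $\mathcal O_f$ we have $\abar=0$, and products of $\abar$ with gradients are taken to be zero there.

\begin{definition}\label{def:ren}
Let $\eps\in[0,1]$. An admissible $f$ is a \emph{renormalized solution} (with defect measure) if $\gamma_1(f)(t,x,\cdot)\in H^1_{loc}$ for a.e.\ $(t,x)\in\mathcal O_f$ and if, for every $\delta>0$,
\[
q_\delta[f]\equiv\abar\,\nabla\gamma_\delta(f)\cdot\nabla\gamma_\delta(f)\in L^1_{loc}
\]
and there is a nonnegative Radon measure $\mu_\delta$ such that
\begin{equation}\label{eq:ren}
\TT\beta_\delta(f)=\mathcal Q_\delta[f]+q_\delta[f]+\mu_\delta\quad\text{in }\mathcal D'((0,\infty)\times\R^{2N}).
\end{equation}
\end{definition}

Since $\beta_\delta(f)$ and $\gamma_\delta(f)$ are Lipschitz functions of $\gamma_1(f)$, their gradients are defined on $\mathcal O_f$. We set $\nabla f=\nabla\gamma_1(f)/\gamma_1'(f)$. For $\eps=0$, these are Villani's solutions as formulated in \cite[Definition 1 and Remark 2]{sampaio25}; see Remark \ref{rem:villani}. Our first result reads as follows.

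\begin{theorem}\label{thm:compact}
Let $\eps_n\to0$, and let $f^n$ be a renormalized solution with parameter $\eps_n$ and datum $f^n_0$. In particular, $f^n$ may be any suitable weak solution. Suppose that $f^n_0\to f_0$ in $\mathcal D'$ and
\begin{equation}\label{eq:data}
\intxv f^n_0(1+|x|^2+|v|^2+\log f^n_0)\to\intxv f_0(1+|x|^2+|v|^2+\log f_0)<\infty.
\end{equation}
Then a subsequence converges to a renormalized solution $f$ of the Landau equation with datum $f_0$. The convergence is strong in $L^1((0,T)\times\R^{2N})$ for every $T$, and $f^n(t)\weakto f(t)$ in $L^1$ for every $t\geq0$.
\end{theorem}

This contains Theorems 1 and 2 of \cite{sampaio25}, where the convergence of the data to $f_0$ is implicit. The first of these requires $\abar^j$ to dominate a convolution of a prescribed form. The second requires an ellipticity bound and the convergence of $\nabla\abar^j$, and identifies the quadratic term only as an abstract limit. Here neither assumption is made, and the quadratic term is a pointwise product.

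For the main estimate, fix $k>N$ and $l\geq0$, and let
\[
m=\langle v\rangle^{-k}\langle x-tv\rangle^{-l},\qquad\langle v\rangle=(1+|v|^2)^{1/2}.
\]
By a \emph{classical solution} on $[0,T]$ we mean a distributional solution $g\in C([0,T];L^1(\R^{2N}))$ of \eqref{eq:landau} such that $g,\nabla g,\nabla^2g$ are continuous for $0<t<T$ and
\begin{equation}\label{eq:strong}
0\leq g\leq\Lambda m,\qquad|\nabla g|+|\nabla^2g|\leq K(t)m,\qquad\Lambda\geq1,\quad K\in L^1(0,T).
\end{equation}
No lower bound is required, so $g$ may have vacuum. A time-integrable weighted bound on $\nabla^2g$ is also the basis of the uniqueness results in \cite{HST,HW}, where it is derived for H\"older data. A global example is the travelling Maxwellian
\[
M=\exp(-|v|^2-|x-tv|^2).
\]
In the next two theorems, solutions need only be defined on $[0,T]$.

\begin{theorem}\label{thm:rate}
Let $g$ be a classical solution on $[0,T]$, and let $f^\eps$ be any renormalized solution with parameter $\eps\in[0,1]$. Then, for a.e.\ $t\in(0,T)$,
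\begin{equation}\label{eq:main}
E(t)\equiv\intxv\frac{(f^\eps-g)^2}{f^\eps+m}(t)\leq C\big(E(0)+\eps^2\big),
\end{equation}
where $C$ depends only on $a,k,l,T,\Lambda,\|K\|_{L^1}$ and $\sup_t\|g(t)\|_{L^1}$. If $f^\eps(0)=g(0)$, the following hold.

\noindent{\rm I.} \textbf{Weak-strong uniqueness.} For $\eps=0$, we have $f^0=g$ on $[0,T]$, and all the defect measures vanish on $(0,T)\times\R^{2N}$.

\noindent{\rm II.} \textbf{Rate.} For every $R$, $\sup_{t\leq T}\|f^\eps(t)-g(t)\|_{L^1(B_R\times\R^N)}\leq C_R\,\eps$. If $l>N$, one may take $R=\infty$.

\noindent{\rm III.} \textbf{Optimality.} Let $Q_1'(g)=\Div\big((b*g)g^2-(a*g^2)\nabla g\big)$. Unless $Q_1'(g)$ vanishes identically on $(0,T)\times B_R\times\R^N$,
\[
\liminf_{\eps\to0}\eps^{-1}\|f^\eps-g\|_{L^1((0,T)\times B_R\times\R^N)}>0.
\]
This applies to $g=M$, for all $T$ and $R$.
\end{theorem}

Thus, if $f_0=g(0)$ in Theorem \ref{thm:compact}, the whole sequence converges to $g$ on $[0,T]$. The existence of $g$ can also be read off from the limit. For the Coulomb potential and a nonnegative Schwartz datum, there is a maximal solution $g\in C^\infty([0,T_*);\mathcal S(\R^6))$, and $\int_0^{T_*}\|g(t)\|_{L^\infty}dt=\infty$ if $T_*<\infty$ (\cite[Theorem 1.1]{GH-cont}; see also \cite{GHS}). By part I, any renormalized solution with this datum equals $g$ on $[0,T_*)$. This proves the following.

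\begin{corollary}
For the Coulomb potential, suppose that $f_0$ in Theorem \ref{thm:compact} is a Schwartz function and that some limit $f$ belongs to $L^1(0,T;L^\infty(\R^6))$. Then $T<T_*$. On $[0,T]$, the limit is smooth and has no defect measure, the whole sequence converges to it, and \eqref{eq:main} holds with $g=f$.
\end{corollary}

It is not known whether every weak solution is renormalized. The last result shows that this is so near smooth solutions of Maxwellian type.

\begin{theorem}\label{thm:weak}
Consider the Coulomb potential. Let $g=Mh$ solve \eqref{eq:landau} on $[0,T]$, with $h\in L^\infty(0,T;W^{5,\infty}(\R^6))$ and $\inf h>0$. There are $\eps_0,C>0$ such that, for $0<\eps\leq\eps_0$, equation \eqref{eq:lfd} has exactly one weak solution $f^\eps$ on $[0,T]$ with datum $g(0)$. It is renormalized with zero defect measure, and $|f^\eps-g|\leq C\eps M$.
\end{theorem}

\begin{remark}
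Ideally, one would prove that for all data of finite entropy, arbitrary weak solutions converge to a solution without defect measure for all times. We neither prove nor disprove this. Theorem \ref{thm:compact} is global but keeps the defect measure, while Theorems \ref{thm:rate} and \ref{thm:weak} stop at the end of the classical lifespan. What is missing is a chain rule for $\TT f=\Div(\abar\nabla f)+\cdots$ when $\abar$ is both unbounded and degenerate.
\end{remark}

The proof of Theorem \ref{thm:compact} combines velocity averaging with partial ellipticity, as in \cite{lions,villani,sampaio25}. The difference is that we renormalize each $f^n$ first, so no diagonal argument is needed.

For Theorem \ref{thm:rate}, the relative entropy is not well suited, because its production contains a term quadratic in $f^\eps$ that the entropy does not control. The integrand of $E$ grows only linearly in $f^\eps$. It is the sum of an affine function of $f^\eps$, handled by the conservation of mass, and a positive multiple of $1/(f^\eps+m)$, for which the defect measure has a favorable sign. Renormalized solutions have been compared with strong ones through functionals of linear growth by Lions \cite{lions-fio}, for the cutoff Boltzmann equation, and through a truncated relative entropy by Fischer \cite{fischer}, for reaction-diffusion systems. Pairing a renormalized inequality with mass conservation is also the idea behind the formulation in \cite{AV}. Theorem \ref{thm:weak} does use the relative entropy, at fixed $\eps$, in the spirit of \cite{tabary}.

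Section \ref{sec:ren} shows that suitable solutions are renormalized. Sections \ref{sec:compact}, \ref{sec:rate} and \ref{sec:weak} contain the proofs of the three theorems.

\section{From suitable to renormalized solutions}\label{sec:ren}

We use two standard facts. A bound on the entropy and on the second moments controls $\intxv f|\log f|$. On sets with bounded second moments, $H_\eps$ is weakly lower semicontinuous.

\begin{lemma}\label{lem:basic}
If $f$ is admissible, then $f(t)\to f_0$ strongly in $L^1$ as $t\to0$. If $f$ is a renormalized solution, then
\begin{equation}\label{eq:qbound}
(q_\delta[f]+\mu_\delta)\big((0,T)\times\R^N_x\times B_R\big)\leq C_{\delta,T,R}\|f_0\|_{L^1}.
\end{equation}
\end{lemma}

\begin{proof}
Since $s_\eps''(y)\geq1/y$,
\[
\intxv\frac{(f(t)-f_0)^2}{4(f(t)+f_0)}\leq H_\eps(f(t))+H_\eps(f_0)-2H_\eps\Big(\frac{f(t)+f_0}2\Big).
\]
The right-hand side tends to zero by the entropy inequality and lower semicontinuity. The Cauchy-Schwarz inequality gives the first claim.

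For the second, test \eqref{eq:ren} with a product of cutoffs in $t$, $x$ and $v$, and let the cutoff in $x$ tend to $1$. The transport term is controlled by $\beta_\delta(f)\leq f$, and $\mathcal Q_\delta[f]$ by \eqref{eq:young}.
\end{proof}

Since $\Pi(z)z=0$, a radial function $\widetilde\Gamma$ satisfies
\begin{equation}\label{eq:radial}
\Div(\widetilde\Gamma\,\Pi)=-(N-1)\widetilde\Gamma\,z/|z|^2
\end{equation}
away from the origin, and on all of $\R^N$ if $\widetilde\Gamma/|z|\in L^1_{loc}$. In particular, $|b|=(N-1)\Gamma/|z|$, and $\sqrt a$ and $\Div\sqrt a$ belong to $L^1+L^\infty$. We also set $a_0=\min(\Gamma,e^{-|z|})\Pi$.

\begin{lemma}\label{lem:kernel}
Let $w\geq0$ be a function of $v$.

\noindent{\rm(i)} If $w\in L^1+L^\infty$ and $w\not\equiv0$, then $a_0*w$ is continuous and positive definite.

\noindent{\rm(ii)} Let $w\in L^1$, $A=a*w$ and $h\in H^1_{loc}\cap L^\infty$, with $A\nabla h\cdot\nabla h\in L^1_{loc}$. Then $A\nabla h=\Div(Ah)-h\Div A$.

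\noindent{\rm(iii)} If $w\in L^\infty$ and $\langle v\rangle w\in L^1$, then $A=a*w$ and $\Div A$ are bounded and continuous, and $A\in W^{1,1}_{loc}$.
\end{lemma}

\begin{proof}
(i) We have $a_0\in L^1\cap L^\infty$, and for $\xi\neq0$, $a_0(z)\xi\cdot\xi>0$ for a.e.\ $z$.

(ii) The matrices $A_j=(\min(\Gamma,j)\Pi)*w$ are bounded, so the identity holds for them by mollifying $h$. By \eqref{eq:radial} and dominated convergence, $A_j\to A$ and $\Div A_j\to\Div A$ in $L^1_{loc}$. Moreover, $|A_j\nabla h|^2\leq|A|\,A\nabla h\cdot\nabla h$, so $A_j\nabla h\to A\nabla h$ in $L^1_{loc}$.

(iii) Boundedness and continuity follow from \eqref{eq:kernel}. Away from the origin, differentiating \eqref{eq:radial} gives $(N-1)\nabla\Gamma=(N-2)b-zc$. Hence $|\nabla a|\leq C(|b|+|z||c|)$ as measures. This extends across the origin by a cutoff, because $|a|/|z|\in L^1_{loc}$. Therefore $\nabla A=\nabla a*w$ is a function, and $\|\nabla A\|_{L^1(B_R)}\leq C_R\|\langle v\rangle w\|_{L^1}$.
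\end{proof}

\begin{remark}\label{rem:villani}
Let $\eps=0$. As $\sqrt a\in L^2_{loc}$ and $\Div\sqrt a\in L^1_{loc}$, the distribution $\sqrt a\sqrt{f_*}\nabla\gamma_\delta(f)$ of \cite[Remark 2]{sampaio25} is a pointwise product for our solutions. Its squared norm in $L^2(dv_*)$ is $q_\delta[f]$. Together with \eqref{eq:qbound}, this shows that our solutions are solutions in the sense of \cite{sampaio25}.

For power laws the converse holds as well. If that distribution is locally square integrable, we test it with $|v-v_*|^{1-\gamma/2}\chi(v_*)\xi(v)$. As in Step II of Section \ref{sec:weak}, this gives $\gamma_\delta(f)\in H^1_{loc}$ on $\mathcal O_f$.
\end{remark}

\begin{proposition}\label{prop:suitable}
Every suitable weak solution is a renormalized solution.
\end{proposition}

\begin{proof}
The approximations $f_j$ satisfy \eqref{eq:ren} with their own coefficients and without defect measure. This is \cite[Proposition 1]{sampaio25}, and follows by mollifying in $(t,x)$. For a smooth vector field $\xi$,
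\[
\abar^j\nabla\gamma_\delta(f_j)\cdot\nabla\gamma_\delta(f_j)\geq2\abar^j\xi\cdot\nabla\gamma_\delta(f_j)-\abar^j\xi\cdot\xi.
\]
Multiply by a test function $\varphi\geq0$, integrate by parts and let $j\to\infty$. The distribution $\nu=\TT\beta_\delta(f)-\mathcal Q_\delta[f]$ then satisfies
\[
\langle\nu,\varphi\rangle\geq-2\inttxv\gamma_\delta(f)\Div(\varphi\abar\xi)-\inttxv\varphi\,\abar\xi\cdot\xi.
\]
Taking $\xi=0$ shows that $\nu$ is a nonnegative measure.

Let $\Omega$ be a relatively compact open set, and let $\xi$ be supported in $\Omega$. Take $\varphi\in C^\infty_c(\Omega;[0,1])$ equal to $1$ on the support of $\xi$. Optimizing over multiples of $\xi$ gives
\[
\Big|\inttxv\gamma_\delta(f)\Div(\abar\xi)\Big|^2\leq\nu(\Omega)\inttxv\abar\xi\cdot\xi.
\]
By the Riesz representation theorem, there is a field $X$ on $\Omega$ with
\begin{equation}\label{eq:riesz}
-\inttxv\gamma_\delta(f)\Div(\abar\xi)=\inttxv\abar X\cdot\xi,\qquad\int_\Omega\abar X\cdot X\leq\nu(\Omega).
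\end{equation}
The field $\abar X$ is determined by the first identity, so it does not depend on $\Omega$. Hence $\abar X\cdot X\leq\nu$ as measures.

For a.e.\ $(t,x)\in\mathcal O_f$, the identity in \eqref{eq:riesz} holds in the variable $v$ alone. By Lemma \ref{lem:kernel}, $\abar(t,x,\cdot)$ is continuous, positive definite and in $W^{1,1}_{loc}$, with bounded divergence. By mollification, we may therefore take $\xi=\abar^{-1}\zeta$ with $\zeta\in C^\infty_c$. This gives $\nabla\gamma_\delta(f)=X\in L^2_{loc}(dv)$. Thus $q_\delta[f]\leq\nu$, and we set $\mu_\delta=\nu-q_\delta[f]$.
\end{proof}

\section{Proof of Theorem \ref{thm:compact}}\label{sec:compact}

We extract subsequences without relabeling, and write $F^n=F_{\eps_n}(f^n)$ and $\abar^n=a*F^n$.

\proofpart{I}{Weak compactness at every time.}
By \eqref{eq:data}, the data have bounded entropy and second moments, so they converge weakly in $L^1$. Each of the four integrals in \eqref{eq:data} is lower semicontinuous, hence each converges. Also $\eps_n\intxv(f^n_0)^2\to0$, by uniform integrability and $\eps_nf^n_0\leq1$. Thus $H_{\eps_n}(f^n_0)\to H_0(f_0)$, and
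\begin{equation}\label{eq:apriori}
\sup_n\sup_{t\leq T}\intxv f^n(t)\big(1+|x|^2+|v|^2+|\log f^n(t)|\big)<\infty.
\end{equation}
In particular, $\sigma(\delta)=\sup_{n,\,t\leq T}\|f^n(t)-\beta_\delta(f^n(t))\|_{L^1}$ tends to $0$ with $\delta$.

For $0\leq\varphi\in C^\infty_c(\R^{2N})$, \eqref{eq:ren} and \eqref{eq:young} give $\frac d{dt}\intxv\beta_\delta(f^n)\varphi\geq-C_{\delta,\varphi}$. Therefore
\[
\intxv(f^n(t)-f^n(s))\varphi\geq-2\sigma(\delta)\|\varphi\|_\infty-C_{\delta,\varphi}(t-s)
\]
for a.e.\ $s<t$, and by continuity for all $0\leq s<t\leq T$. Apply this also to $\|\varphi\|_\infty\chi-\varphi$, where $\chi$ is a cutoff equal to $1$ on a large ball. By the conservation of mass and \eqref{eq:apriori}, we obtain a bound in the opposite direction, up to an arbitrarily small error.

Hence the functions $t\mapsto\intxv f^n(t)\varphi$ are equicontinuous. By the Arzel\`a-Ascoli and Dunford-Pettis theorems, $f^n(t)\weakto f(t)$ in $L^1$ for every $t$, where $f$ is weakly continuous and $f(0)=f_0$.

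\proofpart{II}{Ellipticity.}
We use the following averaging lemma \cite[Theorem 1.1.8]{BGP}. Suppose that $(h^n)$ is bounded in $L^\infty$, and that $\TT h^n$ is a sum of velocity derivatives, of bounded order, of measures that are locally bounded uniformly in $n$. Then $(\int h^n\psi\,dv)$ is relatively compact in $L^1_{loc}$ for every $\psi\in C^\infty_c(\R^N)$.

By \eqref{eq:young} and \eqref{eq:qbound}, this applies to $h^n=\beta_1(f^n)\in[0,1]$. Let $\overline h$ be its weak-$*$ limit. Using countably many $\psi$, we may assume that, for a.e.\ $(t,x)$,
\[
h^n(t,x,\cdot)\to\overline h(t,x,\cdot)\ \text{ weakly-$*$ in }L^\infty,\qquad\eps_n\int f^n(t,x,v)\,dv\to0.
\]
Since $F^n\geq h^n-\eps_nf^n$ and $a_0\leq I$, we have
\[
\abar^n\geq a_0*F^n\geq a_0*h^n-\Big(\eps_n\int f^n\,dv\Big)I.
\]
As $a_0\in L^1$, the functions $a_0*h^n$ are equicontinuous in $v$. The right-hand side thus converges to $a_0*\overline h$ locally uniformly in $v$.

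Let $\mathcal O=\{(t,x):\overline h(t,x,\cdot)\not\equiv0\}$. Fix $T$ and $R$, and define
\[
U_j=\big\{(t,x)\in(0,T)\times B_R:\ \abar^n(t,x,\cdot)\geq j^{-1}I\text{ a.e.\ on }B_R\text{ for all }n\geq j\big\}.
\]
These sets increase with $j$. By Lemma \ref{lem:kernel}(i), they cover almost all of $\mathcal O\cap((0,T)\times B_R)$. By \eqref{eq:qbound},
\begin{equation}\label{eq:grad}
\int_{U_j\times B_R}|\nabla h^n|^2+|\nabla\gamma_\delta(f^n)|^2\leq C_{\delta,T,R}\,j\qquad(n\geq j).
\end{equation}

\proofpart{III}{Strong compactness.}
Let $\varrho_\tau$ be a mollifier in $v$ of radius $\tau<1$. By \eqref{eq:grad}, $h^n-\varrho_\tau*h^n$ is $O(\tau)$ in $L^2(U_j\times B_{R-1})$, uniformly in $n\geq j$. For fixed $\tau$, $\varrho_\tau*h^n$ converges boundedly almost everywhere. Hence $h^n\to\overline h$ in $L^2(U_j\times B_{R-1})$. Outside $\mathcal O$, the nonnegative functions $h^n$ converge weakly to zero, and therefore strongly in $L^1_{loc}$.

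Thus $h^n$, and with it $f^n$, converges almost everywhere. By \eqref{eq:apriori} and Vitali's theorem, both $f^n$ and $F^n$ converge to $f$ in $L^1((0,T)\times\R^{2N})$. In particular, $\mathcal O=\mathcal O_f$.

\proofpart{IV}{Convergence to a renormalized solution.}
By \eqref{eq:young}, the four coefficients converge in $L^1_{loc}$. In $\mathcal Q_\delta[f^n]$ they multiply bounded functions that converge almost everywhere. Therefore
\[
q_\delta[f^n]+\mu^n_\delta\to\nu\equiv\TT\beta_\delta(f)-\mathcal Q_\delta[f]\quad\text{in }\mathcal D'.
\]
By \eqref{eq:grad}, $\nabla\gamma_\delta(f^n)\weakto\nabla\gamma_\delta(f)$ in $L^2(U_j\times B_R)$. This gives the Sobolev regularity required in Definition \ref{def:ren}.

Moreover, $\sqrt{\abar^n}\to\sqrt{\abar}$ in $L^2_{loc}$. So $\sqrt{\abar^n}\nabla\gamma_\delta(f^n)$ converges to $\sqrt{\abar}\nabla\gamma_\delta(f)$ weakly in $L^1(U_j\times B_R)$, and weakly in $L^2$ by \eqref{eq:qbound}. For a test function $\varphi\geq0$ supported in $(0,T)\times B_R\times B_R$, lower semicontinuity gives
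\[
\langle\nu,\varphi\rangle\geq\int_{U_j\times B_R}\varphi\,q_\delta[f].
\]
Letting $j\to\infty$, we find $\nu\geq q_\delta[f]$, which is \eqref{eq:ren}.

\proofpart{V}{Conservation laws and entropy inequality.}
Mass and momentum pass to the limit by Step I and \eqref{eq:apriori}. The two moment inequalities follow by lower semicontinuity.

Let $\theta^n$ be the function $\theta$ associated with $f^n$. Since $\theta^n\leq\pi\sqrt{f^n}$, we have $\theta^n\to2\sqrt f$ and $\sqrt{F^n}\to\sqrt f$ in $L^2((0,T)\times\R^{2N})$. As $\sqrt a$ and $\Div\sqrt a$ lie in $L^1+L^\infty$, it follows that $D_{\eps_n}[f^n]\to D_0[f]$ in distributions. The entropy inequality then follows from $H_0\leq H_{\eps_n}$ and the lower semicontinuity of $H_0$ and of the $L^2$ norm. This shows that $f$ is admissible. The assertion on suitable solutions is Proposition \ref{prop:suitable}. \qed

\section{Proof of Theorem \ref{thm:rate}}\label{sec:rate}

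We write $f=f^\eps$, and $\abar,\bbar,\cbar$ always denote the coefficients of $f$. The weight satisfies
\begin{equation}\label{eq:weight}
\TT m=0,\qquad0<m\leq1,\qquad|\nabla m|+|\nabla^2m|\leq Cm,\qquad\kk*m\leq C.
\end{equation}
We introduce
\begin{gather*}
u=f+m,\qquad G=g+m,\qquad r=G/u\in(0,1+\Lambda],\\
\Phi=\frac{(f-g)^2}u=u(r-1)^2,\qquad\Psi=\Phi-f=\frac{G^2}u-2G+m.
\end{gather*}
Note that $0\leq\Phi\leq f+\Lambda g$ and $|\Psi|\leq Cm$.

\proofpart{I}{Renormalization with a variable parameter.}
For $\kappa>0$ we have $\beta_{1/\kappa}(y)=\kappa-\kappa^2/(y+\kappa)$. Let
\[
p(y,\kappa)=-\int_0^y\frac{F'(s)}{(s+\kappa)^2}\,ds.
\]
Divide \eqref{eq:ren} by $-\kappa^2$, discard the defect measure and use Lemma \ref{lem:kernel}(ii). For test functions $\varphi\geq0$, this gives
\[
-\inttxv\frac{\TT\varphi}{f+\kappa}\leq\inttxv X_\kappa\cdot\nabla\varphi+\varphi\Big[-\frac{2\abar\nabla f\cdot\nabla f}{(f+\kappa)^3}+\cbar\Big(p(f,\kappa)+\frac{F(f)}{(f+\kappa)^2}\Big)\Big],
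\]
where $X_\kappa=(f+\kappa)^{-2}\abar\nabla f+p(f,\kappa)\bbar$. For $\kappa$ in a compact subset of $(0,\infty)$, all the integrands and $\partial_\kappa X_\kappa$ are continuous in $\kappa$. They are dominated by a multiple of $1+\kk*f+q_1[f]\in L^1_{loc}$.

Replace $\varphi$ by $\varphi\varrho_\tau(\kappa-m)$, where $\varrho_\tau$ is a mollifier on $\R$, and integrate in $\kappa$. Since $\TT m=0$, the only new term is $-\varphi\varrho_\tau'X_\kappa\cdot\nabla m$. Integrating it by parts in $\kappa$ and letting $\tau\to0$, we obtain
\begin{equation}\label{eq:variable}
-\inttxv\frac{\TT\varphi}u\leq\inttxv\abar\nabla f\cdot\nabla\Big(\frac\varphi{u^2}\Big)+\mathcal B(\varphi),
\end{equation}
where, with $p$ and $\partial_\kappa p$ evaluated at $(f,m)$,
\[
\mathcal B(\varphi)=\inttxv p\,\bbar\cdot\nabla\varphi+\varphi\,\partial_\kappa p\;\bbar\cdot\nabla m+\varphi\,\cbar\Big(p+\frac{F(f)}{u^2}\Big).
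\]

\proofpart{II}{A local inequality.}
Let $\zeta\geq0$ be a test function. Since $\TT g=Q_0(g)$ is locally bounded, mollifying $G$ in $(t,x)$ shows that $\varphi=G^2\zeta$ may be used in \eqref{eq:variable}. This yields
\[
-\inttxv\Psi\,\TT\zeta\leq\inttxv\abar\nabla f\cdot\nabla(\zeta r^2)+\mathcal B(G^2\zeta)+2\inttxv\zeta(r-1)\TT g.
\]
We write
\[
\TT g=\Div(\abar\nabla g)-\Div(\bbar F(g))-S,\qquad S\equiv\Div(\abar\nabla g-\bbar F(g))-Q_0(g),
\]
and compute the diffusion and drift contributions separately.

For the diffusion, we use the identities
\begin{equation}\label{eq:algebra}
r\nabla f-\nabla g=-u\nabla r-(r-1)\nabla m,\qquad r^2\nabla f-2(r-1)\nabla g=-\nabla\Psi-(r-1)^2\nabla m.
\end{equation}
Integrating by parts with Lemma \ref{lem:kernel}(ii), we find
\begin{align*}
\inttxv&\abar\nabla f\cdot\nabla(\zeta r^2)+2\zeta(r-1)\Div(\abar\nabla g)\\
&=\inttxv-2\zeta u\,\abar\nabla r\cdot\nabla r-\abar\nabla m\cdot\nabla\big(\zeta(r-1)^2\big)-\abar\nabla\Psi\cdot\nabla\zeta\\
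&=\inttxv-2\zeta u\,\abar\nabla r\cdot\nabla r+\zeta(r-1)^2\Div(\abar\nabla m)+\Psi\Div(\abar\nabla\zeta).
\end{align*}

For the drift, let $\lambda=r-1-\log r\geq0$ and
\[
Z=\Psi+\eps\big[r^2f^2-2(r-1)g^2+2G^2\lambda-m^2(r-1)^2\big].
\]
We claim that
\begin{equation}\label{eq:drift}
\begin{split}
&\mathcal B(G^2\zeta)-2\inttxv\zeta(r-1)\Div(\bbar F(g))\\
&\quad=\inttxv Z\,\bbar\cdot\nabla\zeta-\zeta(r-1)^2\Div\big(\bbar(m+\eps m^2)\big)+2\eps\zeta\lambda\Div(\bbar G^2).
\end{split}
\end{equation}
Neither side contains a derivative of $f$. With $\bbar$ and $\cbar$ frozen, both sides are continuous under almost everywhere convergence of $f$ in $[0,\eps^{-1}]$. It therefore suffices to prove \eqref{eq:drift} when $f$ is smooth in $v$.

In that case, integration by parts gives $\mathcal B(G^2\zeta)=\inttxv\zeta r^2\Div(\bbar F(f))$. By \eqref{eq:algebra} and the identity $r^2f-2(r-1)g=-\Psi-m(r-1)^2$,
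\[
r^2\Div(\bbar f)-2(r-1)\Div(\bbar g)=-\Div(\bbar\Psi)-(r-1)^2\Div(\bbar m).
\]
For the quadratic part of $F$, we have
\[
r^2\Div(\bbar f^2)-2(r-1)\Div(\bbar g^2)=\Div\big(\bbar(r^2f^2-2(r-1)g^2)\big)-2(rf^2-g^2)\,\bbar\cdot\nabla r.
\]
Since $rf^2-g^2=G^2(r^{-1}-1)+m^2(r-1)$, we also have
\[
2(rf^2-g^2)\nabla r=-2G^2\nabla\lambda+m^2\nabla(r-1)^2.
\]
One more integration by parts proves \eqref{eq:drift}.

Collecting terms and discarding $-2\zeta u\,\abar\nabla r\cdot\nabla r\leq0$, we arrive at
\begin{equation}\label{eq:local}
\TT\Psi\leq\Div\Div(\abar\Psi)-\Div(\Psi\Div\abar+\bbar Z)+\mathsf R\quad\text{in }\mathcal D',
\end{equation}
where
\[
\mathsf R=(r-1)^2\Div\big(\abar\nabla m-\bbar(m+\eps m^2)\big)+2\eps\lambda\Div(\bbar G^2)-2(r-1)S.
\]
As functions of $f$, we have $\partial_f\Psi=-r^2$ and $\partial_fZ=-r^2F'(f)$. At $f=g$, we have $\Psi=-g$ and $Z=-F(g)$. Since $\int_0^\infty G^2(s+m)^{-2}ds\leq Cm$, it follows that
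\begin{equation}\label{eq:PsiZ}
|\Psi+g|+|Z+F(g)|\leq C\min(|f-g|,m).
\end{equation}

\proofpart{III}{Estimate of the remainder.}
First, we show that $\eps G\lambda\leq C(r-1)^2$. If $r\geq1/2$, then $\lambda\leq2(r-1)^2$. If $r<1/2$, the Pauli bound gives $\eps G\lambda\leq\eps G/r=\eps u\leq2$.

Next,
\[
S=\Div\Big(\big(a*(F(f)-g)\big)\nabla g-\big(b*(f-g)\big)g+\eps\bbar g^2\Big)
\]
and
\[
|F(f)-g|\leq|f-g|+\eps fg\leq C(|f-g|+\eps g).
\]
With \eqref{eq:strong}, this gives $|S|\leq C(1+K)\,m\;\kk*(|f-g|+\eps g)$. Using also $\kk*f\leq C+\kk*|f-g|$, $|r-1|\leq\Lambda$ and $m(r-1)^2\leq\Phi$, we obtain
\begin{equation}\label{eq:Rpoint}
|\mathsf R|\leq C(1+K)\Big[\Phi+m|r-1|\;\kk*(|f-g|+\eps g)\Big].
\end{equation}

For $w\geq0$, \eqref{eq:weight} and the inequality $(\kk*w)^2\leq(\kk*m)\,\kk*(w^2/m)$ give
\begin{equation}\label{eq:schur}
\int m\;\kk*w\,dv\leq C\int w\,dv,\qquad\int m\,(\kk*w)^2\,dv\leq C\int\frac{w^2}m\,dv.
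\end{equation}
Split $|f-g|=w_1+w_2$, where $w_1$ is supported in $\{f\leq2\Lambda m\}$ and $w_2$ in the complement. Then $w_1^2/m\leq C\Phi$ and $w_2\leq4\Phi$. Moreover, $g^2/m\leq\Lambda g$. We apply the first inequality of \eqref{eq:schur} to $w_2$, and the second to $w_1+\eps g$. By the Cauchy-Schwarz inequality, \eqref{eq:Rpoint} becomes
\begin{equation}\label{eq:Rint}
\intxv|\mathsf R|\leq C(1+K(t))\big(E(t)+\eps^2\big).
\end{equation}

\proofpart{IV}{Stability and its consequences.}
Test \eqref{eq:local} with $\vartheta(t)\chi(x/L)\chi(v/L')$, where $\vartheta\geq0$ and $\chi$ is a standard cutoff. By \eqref{eq:PsiZ} and \eqref{eq:schur}, the terms with velocity derivatives of the cutoff are at most $C\|f_0\|_{L^1}/L'$. The term with $v\cdot\nabla_x$ is $O(L'/L)$, because $|\Psi|\leq f+\Lambda g$. Letting $L\to\infty$ and then $L'\to\infty$, we get
\[
\frac d{dt}\intxv\Psi\leq\intxv|\mathsf R|.
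\]
By the conservation of mass, $E-\intxv\Psi$ is constant. Hence, for a.e.\ $s<t$,
\[
E(t)\leq E(s)+C\int_s^t(1+K)(E+\eps^2)\,d\tau.
\]
The function $E$ is bounded. By Lemma \ref{lem:basic}, the bound $\Phi\leq f+\Lambda g$ and dominated convergence, $E(s)\to E(0)$ as $s\to0$. Gronwall's lemma now gives \eqref{eq:main}.

Suppose from now on that $f(0)=g(0)$. If $\eps=0$, then $f=g$. A classical solution satisfies \eqref{eq:ren} with $\mu_\delta=0$, and $\mu_\delta$ is determined by the solution. This proves I. For II, the Cauchy-Schwarz inequality gives
\[
\|f(t)-g(t)\|^2_{L^1(B_R\times\R^N)}\leq E(t)\int_{B_R\times\R^N}(f+m)\,dxdv.
\]
The resulting bound extends to every $t$ by weak continuity.

\proofpart{V}{Optimality.}
Suppose that $\|f^\eps-g\|_{L^1(\Omega)}=o(\eps)$ along a sequence, where $\Omega=(0,T)\times B_R\times\R^N$. By \eqref{eq:main} and \eqref{eq:Rint}, $\|\mathsf R\|_{L^1}=O(\eps^2)$.

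In the other terms of \eqref{eq:local}, we replace $\Psi$ by $-g$, $Z$ by $-F(g)$, and the coefficients of $f$ by those of $g$ with the same $\eps$. By \eqref{eq:PsiZ} and \eqref{eq:young}, the error is $o(\eps)$ in $\mathcal D'(\Omega)$. Therefore
\[
-Q_0(g)=-\TT g\leq-Q_\eps(g)+o(\eps).
\]
Since $Q_\eps(g)=Q_0(g)+\eps Q_1'(g)$, we conclude that $Q_1'(g)\leq0$ in $\Omega$. But $Q_1'(g)$ is the velocity divergence of an integrable field, so it vanishes in $\Omega$.

Finally, let $\omega=\log M$. Then
\begin{equation}\label{eq:omega}
\TT\omega=0,\qquad\nabla\omega(v)-\nabla\omega(v_*)=-2(1+t^2)(v-v_*).
\end{equation}
In particular $a(v-v_*)\nabla\omega(v)=a(v-v_*)\nabla\omega(v_*)$, so $M$ solves \eqref{eq:landau}. Integrating by parts and symmetrizing in $(v,v_*)$, we find
\[
\int Q_1'(M)M\,dv=-\frac12\iint MM_*(M-M_*)^2\,a(v-v_*)\nabla\omega\cdot\nabla\omega\,dvdv_*<0
\]
for every $(t,x)$. This proves III. \qed

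\section{Proof of Theorem \ref{thm:weak}}\label{sec:weak}

Here $N=3$, $a=\Pi/|z|$ and $c=-8\pi\delta_0$. We first construct a regular solution $\fbar$ of \eqref{eq:lfd}, and then show that every weak solution coincides with it.

We need Oleinik's estimate for degenerate parabolic equations (see \cite[Section 3.2]{SV}), applied in the variables $(x-tv,v)$. Let $\mathcal L=A:\nabla^2+B\cdot\nabla+V$, with $A\geq0$. Suppose that the coefficients and $\sigma$ are bounded in $W^{3,\infty}(\R^6)$, uniformly on $[0,T]$. Then the problem $\TT d=\mathcal Ld+\sigma$, $d(0)=0$, has a solution such that
\begin{equation}\label{eq:oleinik}
\|d(t)\|_{W^{3,\infty}}\leq C\int_0^t\|\sigma(s)\|_{W^{3,\infty}}\,ds,
\end{equation}
where $C$ depends only on $T$ and on the bounds for the coefficients. By the maximum principle, the same estimate holds with $L^\infty$ in place of $W^{3,\infty}$.

\proofpart{I}{A regular solution.}
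For $f=M\eta$, equation \eqref{eq:lfd} becomes $\TT\eta=\mathcal L_\eps[\eta]\eta$, where
\[
\mathcal L_\eps[\eta]=\abar:\nabla^2+(U+2\abar\nabla\omega)\cdot\nabla+\abar\nabla\omega\cdot\nabla\omega+\abar:\nabla^2\omega+U\cdot\nabla\omega+8\pi F(f)
\]
and $U=2\eps f\bbar-\eps\,b*f^2$. By \eqref{eq:omega}, the unbounded factors $\nabla\omega$ can be moved inside the convolutions:
\begin{gather*}
\abar\nabla\omega=a*(F(f)\nabla\omega),\qquad\abar\nabla\omega\cdot\nabla\omega=a_{ij}*(F(f)\,\partial_i\omega\,\partial_j\omega),\\
(b*f^2)\cdot\nabla\omega=b_i*(f^2\partial_i\omega)-2(1+t^2)(z\cdot b)*f^2.
\end{gather*}
Every factor $\nabla\omega$ now multiplies a power of $M$, and all the kernels lie in $L^1+L^\infty$. Hence the coefficients of $\mathcal L_\eps[\eta]$ are polynomials in $(\eps,\eta)$ that are bounded and locally Lipschitz on $W^{3,\infty}$ and on $L^\infty$, uniformly for $t\leq T$.

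Let $d_0=0$, and define $d_{n+1}$ by
\[
\TT d_{n+1}=\mathcal L_\eps[h+d_n]d_{n+1}+\big(\mathcal L_\eps[h+d_n]-\mathcal L_0[h]\big)h,\qquad d_{n+1}(0)=0.
\]
Suppose that $\|d_n\|_{W^{3,\infty}}\leq\frac12\inf h$ and that $\eps$ is small. Then $0\leq\eps M(h+d_n)\leq1/2$, so the diffusion matrix is nonnegative, and \eqref{eq:oleinik} gives
\[
\|d_{n+1}(t)\|_{W^{3,\infty}}\leq C\int_0^t\big(\|d_n(s)\|_{W^{3,\infty}}+\eps\big)\,ds.
\]
By induction, $\|d_n(t)\|_{W^{3,\infty}}\leq\eps(e^{Ct}-1)$ for all $n$, provided $\eps\leq\eps_0$. The estimate in $L^\infty$ gives
\[
\|(d_{n+1}-d_n)(t)\|_\infty\leq C\int_0^t\|(d_n-d_{n-1})(s)\|_\infty\,ds,
\]
so $d_n$ converges uniformly to some $d$, with the same bound in $W^{3,\infty}$.

The function $\fbar=M(h+d)$ solves \eqref{eq:lfd} and satisfies $|\fbar-g|\leq C\eps M$. By its regularity and Gaussian decay, it is a weak solution, and a renormalized solution without defect measure. Furthermore,
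\[
s_\eps'(\fbar)=\omega+\phi,\qquad\phi=1+\log(h+d)-\log(1-\eps\fbar),
\]
and $\phi$, $\nabla\phi$, $\nabla^2\phi$, $\TT\phi$ are bounded.

From now on $\eps$ is fixed, constants may depend on it, and $f$ is any weak solution with datum $g(0)$. We write $F=F(f)$, $z=v-v_*$ and $\tn\phi=\nabla\phi(v)-\nabla\phi(v_*)$. We will use that, for $0\leq w\leq\eps^{-1}$,
\begin{equation}\label{eq:pauli}
\iint\frac{ww_*}{|z|}\,dvdv_*\leq C\|w\|_{L^1}^{5/3}\leq C\int w|v|^2\,dv.
\end{equation}

\proofpart{II}{The weak form in terms of the dissipation.}
For fixed $(t,x)$, define
\[
\mathcal J(f)=\iint fF_*\big(a:\nabla^2\phi+b\cdot\tn\phi\big)\,dvdv_*,\qquad W=\sqrt{FF_*}\,\sqrt a\,\tn\phi.
\]
By \eqref{eq:pauli} and the energy bound, $\abar f$, $f\Div\abar$ and $\bbar F$ are integrable on $(0,T)\times\R^6$. After truncation and mollification, $\phi$ is therefore a valid test function, and
\begin{equation}\label{eq:weakphi}
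\frac d{dt}\intxv f\phi=\intxv f\,\TT\phi+\int\mathcal J(f)\,dx.
\end{equation}
Let $D=D_\eps[f]$. We claim that, for a.e.\ $(t,x)$,
\begin{equation}\label{eq:DW}
\iint D\cdot W\,dvdv_*=-2\mathcal J(f).
\end{equation}

Both sides vanish if $F\equiv0$. Otherwise, choose $0\leq\chi\in C^\infty_c$ with $\chi\sqrt F\not\equiv0$, and test the distribution $D\in L^2(dvdv_*)$ with $|z|^{5/2}\chi(v_*)\xi(v)$. The matrix $\widehat a=|z|^{5/2}\sqrt a=|z|^2\Pi$ is a polynomial, and $\widehat A=\widehat a*(\chi\sqrt F)$ is smooth and positive definite. We obtain
\[
\int\theta\Div(\widehat A\xi)\,dv=\iint\sqrt F\,\theta_*\Div_{v_*}(\widehat a\chi_*\xi)-\iint|z|^{5/2}\chi_*D\cdot\xi.
\]
For $\xi$ supported in a fixed ball, the right-hand side is at most $C\|\xi\|_{L^2}$. Thus $\theta\in H^1_{loc}$, $\nabla f=\sqrt F\nabla\theta$, and $D$ is given by its pointwise formula. In particular,
\[
D\cdot W=a\big(F_*\nabla f-F\nabla_{v_*}f_*\big)\cdot\tn\phi.
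\]
Multiply by cutoffs of radius $L$ in $v$ and $v_*$, symmetrize and integrate by parts. The terms with a derivative of the cutoff are at most $CL^{-1}\iint ff_*/|z|$. Letting $L\to\infty$ proves \eqref{eq:DW}.

\proofpart{III}{Relative entropy.}
Let $w=f-\fbar$ and
\[
e=s_\eps(f)-s_\eps(\fbar)-(\omega+\phi)w.
\]
We have $\TT\big((\omega+\phi)\fbar-s_\eps(\fbar)\big)=\fbar\,\TT\phi$. The moment inequalities give $-\intxv f(t)\omega(t)\leq-\intxv f(0)\omega(0)$. By \eqref{eq:DW},
\[
-\tfrac12\iint|D|^2\leq2\mathcal J(f)+\tfrac12\iint|W|^2.
\]
Combining these facts with \eqref{eq:weakphi} and the entropy inequality, we obtain
\begin{equation}\label{eq:relent}
\intxv e(t)\leq\int_0^t\!\!\int\Big[\mathcal N(f)-\int w\,\TT\phi\,dv\Big]dxds,\qquad\mathcal N(f)=\mathcal J(f)+\tfrac12\iint|W|^2.
\end{equation}

The functional $\mathcal N$ has the form $\iint k_1fF_*+k_2FF_*$, with kernels $|k_1|+|k_2|\leq C/|z|$ that do not depend on $f$. If $f$ is a small $C^\infty_c$ perturbation of $\fbar$, integration by parts and \eqref{eq:omega} give
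\[
\mathcal N(f)=-\frac12\iint FF_*\,a\,\tn\big(s_\eps'(f)-s_\eps'(\fbar)\big)\cdot\tn s_\eps'(\fbar).
\]
Hence $\mathcal N(\fbar)=0$, and the differential of $\mathcal N$ at $\fbar$ is the linear form
\[
w\mapsto\int\frac{Q_\eps(\fbar)}{F(\fbar)}\,w\,dv=\int w\,\TT\phi\,dv.
\]
The bracket in \eqref{eq:relent} is therefore the remainder in a first-order Taylor expansion. Since $F(f)-F(\fbar)=F'(\fbar)w-\eps w^2$ and $|F(f)-F(\fbar)|\leq|w|$, it is at most
\begin{equation}\label{eq:taylor}
C\iint\frac{|w||w_*|+w^2\fbar_*}{|z|}\,dvdv_*.
\end{equation}

As $s_\eps''(y)\geq1/y$, we have
\[
e\geq f\log(f/\fbar)-f+\fbar\geq\big(\sqrt f-\sqrt{\fbar}\big)^2.
\]
Thus $w^2\leq Ce$, and the second term in \eqref{eq:taylor} is at most $C\int e\,dv$.

For the first term, split $|w|=w_1+w_2$, where $w_1$ is supported in $\{f\leq L\sqrt M\}$, $w_2$ in the complement, and $L=9\sup(h+d)$. Then $w_1^2\leq C\sqrt M\,e$, so
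\[
\iint\frac{w_1w_{1*}}{|z|}\leq\iint\frac{w_1^2}{\sqrt M}\,\frac{\sqrt{M_*}}{|z|}\leq C\int e\,dv.
\]
On the support of $w_2$ we have $\log(f/\fbar)\geq2+|v|^2/2$, and hence $w_2|v|^2\leq2e$. By \eqref{eq:pauli}, $\iint w_2w_{2*}/|z|\leq C\int e\,dv$. The cross terms are controlled by these two, because the kernel $1/|z|$ is positive definite.

We conclude that $\intxv e(t)\leq C\int_0^t\intxv e(s)\,ds$. The left-hand side is bounded on $[0,T]$, so Gronwall's lemma gives $e=0$. Hence $f=\fbar$. \qed

\end{document}
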